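\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[Squares of general linear forms]{On the Hilbert Function and the Weak
Lefschetz Property for Squares of General Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Powers of general linear forms often fail to have the Hilbert series predicted
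by Fr\"oberg, and they often fail the Weak Lefschetz Property. We show that,
for squares, both failures disappear to leading order as the number of
variables grows. Let $A=k[x_1,\dots,x_n]/\langle L_1^2,\dots,L_r^2\rangle$,
where $k$ has characteristic zero, $r>n$, and the $L_i$ are general linear
forms. We prove:
\begin{itemize}
\item The socle degree of $A$ is $\frac12(\sqrt r-\sqrt{r-n})^2+o(n)$,
uniformly in $r$. This is the largest degree $j$ of a hypersurface in
$\PP^{n-1}$ having multiplicity at least $j-1$ at $r$ general points.
\item If $r/n\to\alpha>1$, then the Hilbert function of $A$ has the
exponential growth rate of Fr\"oberg's series.
\item If $r/n\to\alpha>1$, then multiplication by a general linear form on $A$
has asymptotically maximal rank in all but $o(n)$ degrees.
\end{itemize}
The proof specializes the linear relations among the $L_i$ to a sparse graph
and propagates a commutator inequality along a tree.
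\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R=k[x_1,\dots,x_n]$, where $k$ is a field of characteristic zero. The
Hilbert function of an ideal generated by powers of $r$ general linear forms
is the subject of two well-known problems. By a theorem of J.~Emsalem and
A.~Iarrobino \cite{EI}, computing it is the interpolation problem for $r$
general fat points in $\PP^{n-1}$. Comparing the answers in $n$ and in $n-1$
variables decides whether the quotient has the \emph{Weak Lefschetz Property
(WLP)}, that is, whether multiplication by a general linear form has maximal
rank in every degree.

The natural guess for the answer comes from general forms. R.~Fr\"oberg
\cite{Fr} conjectured that the quotient of $R$ by $r$ general forms of degree
$d$ has Hilbert series
\begin{equation}\label{eq:froberg}
\left[\frac{(1-z^d)^r}{(1-z)^n}\right],
\end{equation}
where the brackets indicate truncation at the first non-positive coefficient.
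This is known for $n\le3$ \cite{Fr,An}, for $r\le n+1$ by R.~Stanley \cite{St}
and J.~Watanabe \cite{Wa}, and in certain ranges of low degrees or of very
many generators \cite{HL,Ne,BDL}. A.~Iarrobino \cite{Ia} conjectured that
powers of general linear forms give the same series, apart from a list of
exceptions.

When $n$ is large, much of what has since been proved about powers of linear
forms is negative. J.~Migliore, R.~M.~Mir\'o-Roig and U.~Nagel \cite{MMN}, and
B.~Harbourne, H.~Schenck and A.~Seceleanu \cite{HSS}, found that the WLP
usually fails for $r=n+1$. The case of squares was treated by Mir\'o-Roig
\cite{MR}. After work of Nagel and B.~Trok \cite{NT}, the classification for
uniform powers was completed by M.~Boij and S.~Lundqvist \cite{BL1}; see
\cite{BSV} for the behavior in a fixed degree. B.~Sturmfels and Z.~Xu
\cite{SX} showed that the Hilbert function of $n+2$ squares is given by the
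Verlinde formula, and not by \eqref{eq:froberg}. Recently Boij and Lundqvist
\cite[Theorem 4.5]{BL2} proved that, for fixed $m\ge2$ and $d\ge2$, the $d$-th
powers of $n+m$ general linear forms fail to have the series
\eqref{eq:froberg} for all large $n$.

These results rest on the geometry of at most $n+2$ points in $\PP^{n-1}$.
They do not say how far the Hilbert function is from \eqref{eq:froberg} when
there are many more generators. In this paper we answer that question, to
leading order, for squares.

To state the result, fix $\alpha>1$ and put
\[
\delta=\tfrac12\bigl(\sqrt\alpha-\sqrt{\alpha-1}\bigr)^2,\qquad
\psi(t)=\frac{\alpha t}{1+t}-\frac{(\alpha-1)t}{1-t}.
\]
The function $\psi$ increases from $0$ to $\delta$ on $[0,2\delta]$ and
decreases on $[2\delta,1)$. For $0<x\le\delta$, let $t(x)\in(0,2\delta]$ be
the solution of $\psi(t)=x$, and set
\[
S(x)=\alpha\log(1+t)+(\alpha-1)\log(1-t)-x\log t,\qquad\text{where }t=t(x).
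\]
Then $S$ extends continuously by $S(0)=0$, and $S'(x)=-\log t(x)$. In
particular, $S$ is strictly concave.

\begin{theorem}\label{thm:main}
Let $A=R/\langle L_1^2,\dots,L_r^2\rangle$, where the $L_i$ are general linear
forms. Suppose that $n\to\infty$ and $r/n\to\alpha>1$.
\begin{itemize}
\item[(i)] If $j/n\to x>\delta$, then $[A]_j=0$ for all large $n$.
\item[(ii)] If $j/n\to x$ with $0<x<\delta$, then
$\frac1n\log\dim_k[A]_j\to S(x)$.
\item[(iii)] Let $\ell$ be a general linear form and let $\eps>0$. For all but
$o(n)$ integers $j$, the map $\times\ell\colon[A]_j\to[A]_{j+1}$ has rank at
least $(1-\eps)\dim_k[A]_j$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) are what \eqref{eq:froberg} predicts for $d=2$. Indeed,
M.~Bardet, J.-C.~Faug\`ere, B.~Salvy and B.-Y.~Yang \cite{BFSY} showed that
this series is truncated in degree $\delta n+o(n)$, and $t(x)$ is the saddle
point that governs its $j$-th coefficient. Since squares are special quadrics,
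the same asymptotics follow for general quadrics
(Corollary~\ref{cor:socle}). In \cite{BFSY} the latter conclusion depends on a
semi-regularity hypothesis. Unconditional degree bounds for random polynomial
systems, without the sharp constant, were given by J.-T.~Hsieh and P.~Kothari
\cite{HK}.

Theorem~\ref{thm:main} does not determine the exact Hilbert function, which
can differ from \eqref{eq:froberg} in our range as well
(Remark~\ref{rem:notexact}). Our proof is also limited to squares. Higher
powers are left as a conjecture.

The paper is arranged as follows. In Section~\ref{sec:approach} we write $A$
as a quotient of a monomial complete intersection by linear forms, and we
reduce the problem to an estimate for Hermitian norms.
Section~\ref{sec:tree} contains the main step, which is this estimate for
linear forms arranged on a tree. In Section~\ref{sec:graph} we transfer it to
a finite graph, and from there to general linear forms. Parts (i) and (ii) are
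proved in Section~\ref{sec:hilbert}, and part (iii) in Section~\ref{sec:wlp}.

Several ideas in the proof come from elsewhere. Playing multiplication against
its adjoint is the standard $\mathfrak{sl}_2$ approach to the theorem of
Stanley and Watanabe. The recursion on a tree is an operator version of the
cavity method of statistical physics \cite{AAT,MP}. The graphs are those of
R.~Gallager's low-density parity-check codes \cite{Ga}.

\section{General approach}\label{sec:approach}

The quantities in Theorem~\ref{thm:main} are determined by generic ranks of
matrices whose entries are integer polynomials in the coefficients of the
forms. Hence we may and do assume that $k=\CC$.

\begin{notation}
We write $h_A(j)=\dim_k[A]_j$. We set $m=r-n$ and
\[
B=\CC[y_1,\dots,y_r]/\langle y_1^2,\dots,y_r^2\rangle .
\]
We give $B$ the Hermitian product for which the squarefree monomials are
orthonormal. Thus $B$ is a tensor product of $r$ copies of $\CC^2$. The
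adjoint of multiplication by $y_i$ is denoted by $\partial_i$, and
$N_i=y_i\partial_i$ is the projection onto the span of the monomials divisible
by $y_i$. For self-adjoint operators, $P\le Q$ means that $Q-P$ is positive
semidefinite. The \emph{compression} of an operator to a subspace is its
restriction followed by the orthogonal projection onto that subspace.
\end{notation}

Let $\cL_{n-1}(j;(j-1)^r)$ be the vector space of forms of degree $j$ that
vanish to order at least $j-1$ at the $r$ points dual to $L_1,\dots,L_r$. The
duality of \cite[Theorem I]{EI} gives
\begin{equation}\label{eq:EI}
h_A(j)=\dim_k\cL_{n-1}(j;(j-1)^r)\qquad\text{for }j\ge2 .
\end{equation}
We will work with a different description of $A$. The kernel of the map
$\CC[y_1,\dots,y_r]\to R$, $y_i\mapsto L_i$, is generated by $m$ linear forms
$\ell_1,\dots,\ell_m$. Therefore
\begin{equation}\label{eq:gale}
A\cong B/\langle\ell_1,\dots,\ell_m\rangle ,
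\end{equation}
and choosing the $L_i$ to be general amounts to choosing
$\ell_1,\dots,\ell_m$ to be general.

The orthogonal complement $J^\perp$ of a homogeneous ideal $J\subset B$ is
stable under every $\partial_i$. If $J$ is generated by linear forms, then
$J^\perp$ is the common kernel of their adjoints.

\begin{lemma}\label{lem:trace}
Let $J\subset B$ be generated by at most $m$ linear forms, and let $\Pi$ be
the orthogonal projection onto $J^\perp$. Suppose that, for some real number
$P$,
\[
\sum_{i=1}^r\|\Pi y_iv\|^2\le P\,\|v\|^2\qquad\text{for all }v\in[J^\perp]_j .
\]
If $P<0$, then $[A]_j=0$. If $P\ge0$, then every graded quotient $A'$ of $A$
satisfies
\[
(j+1)\,h_{A'}(j+1)\le P\,h_{A'}(j).
\]
\end{lemma}

\begin{proof}
If $P<0$ then $[B/J]_j=0$, so $[A]_j=0$ by \eqref{eq:gale} and semicontinuity.

Assume that $P\ge0$, and let $K\supset J$ be a homogeneous ideal. Let $v$ and
$w$ run through orthonormal bases of $[K^\perp]_j$ and $[K^\perp]_{j+1}$,
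respectively. Since $\partial_iw\in[K^\perp]_j$ and $w\in J^\perp$, we have
\[
(j+1)\,h_{B/K}(j+1)=\sum_{w,i}\|\partial_iw\|^2
=\sum_{v,w,i}|\langle w,y_iv\rangle|^2
\le\sum_{v,i}\|\Pi y_iv\|^2\le P\,h_{B/K}(j).
\]
This is the claim for the quotients of $B/J$.

Now fix two dimensions that violate the inequality. Consider the tuples
$(\ell_1,\dots,\ell_m)$ for which $B/\langle\ell_1,\dots,\ell_m\rangle$ has a
graded quotient with these dimensions in degrees $j$ and $j+1$. They form the
image of a closed subset of the product of $[B]_1^m$ with two Grassmannians,
hence a Zariski closed set. This set is proper because it omits a tuple that
generates $J$. Only finitely many pairs of dimensions occur, so a general
tuple avoids all of these sets.
\end{proof}

Thus we need only one good ideal $J$ for each degree. We will also use the
following consequence of Macaulay's theorem, valid for every graded quotient
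$A'$ of $R$:
\begin{equation}\label{eq:macaulay}
(j+1)\,h_{A'}(j+1)\le(n+j)\,h_{A'}(j).
\end{equation}

\section{Linear forms on a tree}\label{sec:tree}

We begin with the inequality that will be applied at each level of the tree.

\begin{lemma}\label{lem:step}
Let $Z$ and $E$ be operators on a finite-dimensional Hermitian space $W$, with
$E$ self-adjoint. Let $s>0$ and assume that
\[
Z^*Z-ZZ^*\le s+E\qquad\text{and}\qquad\|[E,Z]\|\le\gamma .
\]
Let $(v_0,v_1)$ and $(w_0,w_1)$ be unit vectors in
\[
U=\{(u_0,u_1)\in W\oplus W \;:\; Z^*u_0=-u_1,\ Z^*u_1=0\},
\]
and put $\theta=\max\{\|Ev_0\|,\|Ev_1\|\}$. Then, for every $\eta>0$,
\[
|\langle v_0,w_1\rangle|^2+\|v_1\|^2\le
\frac{s}{1+s}+(1+s^{-2})(\eta+\theta)+\frac{\gamma}{\sqrt\eta}.
\]
\end{lemma}

\begin{proof}
Put $G=(1+\eta^{-1}ZZ^*)^{-1}$ and $u=Gv_0$. By the spectral theorem,
$0\le G\le1$ and $\|Z^*G\|=\|GZ\|\le\frac12\sqrt\eta$. In particular,
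$\|u\|\le1$ and $\|Z^*u\|^2\le\eta$. From
\[
[E,G]=-\eta^{-1}G\bigl([E,Z]Z^*+Z[E,Z^*]\bigr)G
\]
we get $\|[E,G]\|\le\gamma/\sqrt\eta$, and so
$\|Eu\|\le\theta+\gamma/\sqrt\eta$. The hypothesis on $Z^*Z-ZZ^*$ now gives
\begin{equation}\label{eq:Zu}
\|Zu\|^2\le s\|u\|^2+\eta+\theta+\gamma/\sqrt\eta .
\end{equation}

The vector $v_0-u=\eta^{-1}ZZ^*u$ is orthogonal to $w_1$, because
$Z^*w_1=0$. Using also $w_1=-Z^*w_0$, we obtain
\[
\langle v_0,w_1\rangle=\langle u,w_1\rangle
=\frac{s}{1+s}\langle u,w_1\rangle-\frac1{1+s}\langle Zu,w_0\rangle .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:Zu},
\begin{equation}\label{eq:CS}
|\langle v_0,w_1\rangle|^2\le\frac{s^2\|u\|^2+\|Zu\|^2}{(1+s)^2}
\le\frac{s}{1+s}\|u\|^2+\eta+\theta+\frac{\gamma}{\sqrt\eta}.
\end{equation}

It remains to estimate $\|u\|^2$.  We have
\[
\|u\|^2\le\langle Gv_0,v_0\rangle
=\min_{f\in W}\bigl(\|v_0+Zf\|^2+\eta\|f\|^2\bigr),
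\]
where the minimum is attained at $f=-\eta^{-1}Z^*u$. We evaluate at $f=v_1/s$.
Here $\langle v_0,Zv_1\rangle=-\|v_1\|^2$. Moreover,
$\|Zv_1\|^2\le s\|v_1\|^2+\theta$, since $Z^*v_1=0$. Therefore
\[
\|u\|^2\le\|v_0\|^2-\frac{\|v_1\|^2}{s}+\frac{\eta+\theta}{s^2}
=1-\frac{1+s}{s}\|v_1\|^2+\frac{\eta+\theta}{s^2}.
\]
Substituting this into \eqref{eq:CS} proves the lemma.
\end{proof}

\begin{notation}\label{not:tree}
Fix $\alpha>1$ and $0<x<1$, and put
\[
\kappa=1-\frac1\alpha,\qquad q=\frac x\alpha .
\]
These will be the limits of $m/r$ and $j/r$. For a large integer $D$, let
\[
\Delta=\lceil\kappa D\rceil-1,\qquad a=\Delta-1,\qquad b=D-1 .
\]
Thus $\Delta/D<\kappa$, and $a/b\to\kappa$ as $D\to\infty$.

We define systems $T_p$, each consisting of a set of variables, a
distinguished variable called the \emph{root}, and a set of linear forms. The
system $T_0$ has one variable and no forms. To obtain $T_{p+1}$, take $ab$
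disjoint copies of $T_p$, with roots $y_e$, and divide them into $a$ groups of
size $b$. Then add a new root $y_o$ and, for each group $\Gamma$, the linear
form
\[
y_o+\sum_{e\in\Gamma}y_e .
\]

In the squarefree algebra on the variables of $T_p$, let $V_p$ be the
orthogonal complement of the ideal generated by the forms of $T_p$. Let $X$ be
the compression to $V_p$ of multiplication by the root $y_o$. Then
$\|X\|\le1$, the adjoint $X^*$ is the restriction of $\partial_o$, and $XX^*$
is the compression of $N_o$.

Finally, we define diagonal operators that measure how far a monomial is from
having density $q$ throughout the tree. Put $\cD_0=0$ and
\begin{equation}\label{eq:dev}
\cD_{p+1}=\Bigl(\frac1{ab}\sum_eN_e-q\Bigr)^2+\frac1{ab}\sum_e\cD_p^{(e)},
\end{equation}
where $e$ runs through the $ab$ copies of $T_p$. Notice that
$0\le\cD_p\le p$.
\end{notation}

\begin{definition}
A number $\sigma>0$ is \emph{admissible} if there are an integer $p\ge0$ and a
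constant $C\ge0$ such that, for all sufficiently large $D$,
\begin{equation}\label{eq:adm}
\|Xv\|^2+\|X^*v\|^2\le\sigma\|v\|^2+C\langle\cD_pv,v\rangle
\qquad\text{for all }v\in V_p .
\end{equation}
\end{definition}

It is important that $p$ and $C$ do not depend on $D$. Taking $p=0$ shows that
$1$ is admissible. Any number larger than an admissible one is admissible.

\begin{lemma}\label{lem:recursion}
Let $\sigma$ be admissible, and let $s>0$ satisfy $\kappa s>\sigma-2q$. Then
every $\sigma'>s/(1+s)$ is admissible.
\end{lemma}

\begin{proof}
Let $p$ and $C$ be as in \eqref{eq:adm}, and consider $T_{p+1}$. Put
$W=\bigotimes_eV_p^{(e)}$. Let $X_e$ be the operator $X$ acting on the $e$-th
factor, and define
\[
Z=\frac1a\sum_eX_e .
\]
Every $v\in V_{p+1}$ has the form $v_0+y_ov_1$ with $v_0,v_1\in W$, and it is
annihilated by $\partial_o+\sum_{e\in\Gamma}X_e^*$ for each group $\Gamma$.
Averaging over the $a$ groups gives $Z^*v_0=-v_1$ and $Z^*v_1=0$. Hence
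$V_{p+1}$ is a subspace of the space $U$ of Lemma~\ref{lem:step}.

Let $E$ be the compression to $W$ of the diagonal operator
\[
\widehat E=\frac1{a^2}\sum_e\bigl(C\,\cD_p^{(e)}-2(N_e-q)\bigr).
\]
Operators on different tensor factors commute, and $X_eX_e^*$ is the
compression of $N_e$. Thus \eqref{eq:adm} gives, for large $D$,
\begin{align*}
Z^*Z-ZZ^*&=\frac1{a^2}\sum_e\bigl((X_e^*X_e+X_eX_e^*)-2X_eX_e^*\bigr)\\
&\le\frac ba(\sigma-2q)+E\;\le\;s+E .
\end{align*}
Each of the $ab$ summands of $E$ acts on a single tensor factor, so
\[
\|[E,Z]\|\le\gamma:=\frac{2b}{a^2}(Cp+2),
\]
which tends to $0$ as $D\to\infty$. Since $0\le\cD_p\le p$ and $b/a$ is
bounded, we also have
\[
\widehat E^{\,2}\le2(b/a)^2(C^2p+4)\,\cD_{p+1}\le C_1\cD_{p+1}
\]
for a constant $C_1$ independent of $D$.

Now let $v\in V_{p+1}$ be a unit vector, and define $\theta$ as in
Lemma~\ref{lem:step}. The operator $\cD_{p+1}$ does not involve the root, so
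$\theta^2\le C_1\langle\cD_{p+1}v,v\rangle$. Furthermore,
\[
\|X^*v\|=\|v_1\|,\qquad
\|Xv\|=\max_w|\langle y_ov,w\rangle|=\max_w|\langle v_0,w_1\rangle| ,
\]
where $w=w_0+y_ow_1$ runs through the unit vectors of $V_{p+1}$.
Lemma~\ref{lem:step}, together with $\theta\le\eta+\theta^2/\eta$, yields
\[
\|Xv\|^2+\|X^*v\|^2\le\frac s{1+s}+2(1+s^{-2})\eta+\frac\gamma{\sqrt\eta}
+\frac{(1+s^{-2})C_1}{\eta}\langle\cD_{p+1}v,v\rangle .
\]
Fix $\eta$ so small that the sum of the first two terms on the right is less
than $\sigma'$. For all large $D$, the sum of the first three terms is then
less than $\sigma'$ as well.
\end{proof}

The function $\psi$ of the Introduction appears as the fixed point equation of
this recursion.

\begin{proposition}\label{prop:adm}
If $x>\delta$, then every $\sigma>0$ is admissible. If $x\le\delta$, then
every $\sigma>q+q/t(x)$ is admissible.
\end{proposition}

\begin{proof}
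Let $\sigma_0$ be the infimum of the admissible numbers. If $\sigma_0\le2q$,
then Lemma~\ref{lem:recursion} applies to every $s>0$. Hence $\sigma_0=0$, and
both claims hold.

Assume that $\sigma_0>2q$, and put $s=(\sigma_0-2q)/\kappa$. Applying
Lemma~\ref{lem:recursion} to numbers that decrease to $s$, we find that
$\sigma_0\le s/(1+s)$. Equivalently,
\[
1\le\frac1{\sigma_0}-\frac1s .
\]
Define $t\in(0,1)$ by $\sigma_0=q+q/t$, so that $s=q(1-t)/(\kappa t)$. After
multiplication by $x=\alpha q$, the last inequality reads
\[
x\le\frac{\alpha t}{1+t}-\frac{(\alpha-1)t}{1-t}=\psi(t).
\]
This forces $x\le\delta$ and $t\ge t(x)$. Thus $\sigma_0\le q+q/t(x)$.
\end{proof}

\section{Linear forms on a sparse graph}\label{sec:graph}

We now need a finite system of linear forms that looks like $T_p$ near almost
every variable, and on which the operators $\cD_p$ are small on average for
\emph{every} monomial of the relevant degree.

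Suppose that $D$ divides $r$, and consider $\Delta$ partitions of
$\{1,\dots,r\}$ into blocks of size $D$. Blocks from different partitions are
regarded as distinct, so there are $M=\Delta r/D$ blocks. The \emph{incidence
graph} joins each index to the $\Delta$ blocks that contain it.

\begin{lemma}\label{lem:graph}
Fix integers $2\le\Delta\le D$ and $p\ge0$. For all large multiples $r$ of
$D$, the partitions can be chosen with the following properties.
\begin{itemize}
\item[(i)] For every subset $I\subset\{1,\dots,r\}$,
\[
\frac1M\sum_F\Bigl(\frac{|F\cap I|}{D}-\frac{|I|}{r}\Bigr)^2\le\frac2\Delta ,
\]
where $F$ runs through the blocks.
\item[(ii)] For all but $o(r)$ indices $i$, the ball of radius $2p$ about $i$
in the incidence graph contains no cycle.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the partitions independently and uniformly at random.

(i) Fix $I$ and put $\xi_F=|F\cap I|/D-|I|/r$. Within one partition, the
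numbers $|F\cap I|$ are distributed as independent binomial variables with
parameters $D$ and $|I|/r$, conditioned to have sum $|I|$. Since $|I|$ is a
most likely value of the sum, the condition has probability at least
$1/(r+1)$.

Without the conditioning, Hoeffding's inequality \cite{Ho} gives
$\Pr(D\xi_F^2>u)\le2e^{-2u}$. Hence $\exp(D\xi_F^2)$ has expectation at most
$1+\int_0^\infty2e^{-u}\,du=3$. For the random partitions it follows that
\[
\mathbb E\exp\Bigl(D\sum_F\xi_F^2\Bigr)\le(r+1)^\Delta3^M\le(r+1)^\Delta3^r .
\]
The inequality in (i) says that $D\sum_F\xi_F^2\le2r$. By Markov's inequality,
the probability that it fails for at least one of the $2^r$ subsets is at most
$(r+1)^\Delta(6/e^2)^r$, which tends to zero.

(ii) Consider cycles through $l\ge2$ indices, with $l$ fixed. There are
$O(r^l)$ ways to choose the indices and the partitions containing the
connecting blocks. Each choice gives a cycle with probability $O(r^{-l})$. So
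the expected number of cycles of any given length is bounded. A ball of radius
$2p$ has bounded size, and each cycle lies in a bounded number of such balls.
Therefore the expected number of exceptional indices is bounded, and (ii)
holds with probability tending to one.
\end{proof}

The next result contains all the upper bounds that we need.

\begin{theorem}\label{thm:growth}
Suppose that $n\to\infty$, $r/n\to\alpha>1$ and $j/n\to x>0$.
\begin{itemize}
\item[(i)] If $x>\delta$, then $[A]_j=0$ for all large $n$.
\item[(ii)] If $x\le\delta$, then
\[
h_{A'}(j+1)\le\Bigl(\frac1{t(x)}+o(1)\Bigr)h_{A'}(j),
\]
uniformly over all graded quotients $A'$ of $A$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\delta<\frac12$ and vanishing persists in higher degrees, we may assume
that $x<1$. We use Notation~\ref{not:tree}. Let $\sigma$ be admissible, with
$p$ and $C$ as in \eqref{eq:adm}, and let $\eps>0$.

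\smallskip
\noindent{\bf Claim:} For all large $n$, there is an ideal $J$ that satisfies
the hypothesis of Lemma~\ref{lem:trace} with $P=(\sigma-q+\eps)r$.

\smallskip
\noindent{\em Proof of the Claim:} Fix $D$ so large that \eqref{eq:adm} holds
and that
\[
3Cp\,(D^{-2}+2/\Delta)<\eps/2 .
\]
Recall that $\Delta/D<\kappa=\lim m/r$. Hence we can spare fewer than $D$ of
the $m$ generators of $J$ to kill variables, and so we may assume that $D$
divides $r$. Choose partitions as in Lemma~\ref{lem:graph}, and let $J$ be
generated by the forms $\sum_{i\in F}y_i$, one for each block $F$. For large
$n$ there are at most $m$ of them.

Call a pair $(i,F)$ with $i\in F$ a \emph{flag}. Its \emph{successors} are the
flags $(i',F')$ with $i\in F'$, $F'\ne F$ and $i'\ne i$. Each flag has $ab$
successors, and is a successor of $ab$ flags. Define diagonal operators
$\cD_p(i,F)$ on $B$ by the recursion \eqref{eq:dev}, where $e=(i',F')$ now
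runs through the successors of $(i,F)$ and $N_e=N_{i'}$. The average of
$\cD_p(i,F)$ over all flags is $p$ times the average of $\cD_1(i,F)$.

On a monomial with support $I$, where $|I|=j$, convexity gives
\[
\cD_1(i,F)\le\frac1a\sum_{F'\ni i,\ F'\ne F}
\Bigl(\frac{|(F'\setminus\{i\})\cap I|}{D-1}-q\Bigr)^2 .
\]
The fraction inside the parentheses differs from $|F'\cap I|/D$ by at most
$1/D$. When we average over the flags, each block $F'$ occurs equally often.
By Lemma~\ref{lem:graph}(i), the average of $\cD_p(i,F)$, restricted to
$[B]_j$, is therefore at most
\begin{equation}\label{eq:avg}
3p\Bigl(\frac1{D^2}+\frac2\Delta+\Bigl(\frac jr-q\Bigr)^2\Bigr).
\end{equation}

Let $v\in[J^\perp]_j$ be a unit vector. Suppose that the ball of radius $2p$
about $i$ contains no cycle. Then, for each block $F\ni i$, the iterated
successors of $(i,F)$ form a copy of $T_p$ with root $y_i$, and the forms of
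this copy lie in $J$. Hence $J^\perp\subset V_p\otimes B'$, where $B'$ is the
squarefree algebra on the remaining variables. It follows that
$\|\Pi y_iv\|\le\|(X\otimes1)v\|$. The operator inequality \eqref{eq:adm}
remains true after tensoring with $B'$, so
\[
\|\Pi y_iv\|^2+\|\partial_iv\|^2\le\sigma+C\langle\cD_p(i,F)v,v\rangle .
\]
For the other $o(r)$ indices, the left-hand side is at most
$\|y_iv\|^2+\|\partial_iv\|^2=1$. We average over all flags, and use
\eqref{eq:avg} and $\sum_i\|\partial_iv\|^2=j$. The result is
\[
\frac1r\sum_i\|\Pi y_iv\|^2+\frac jr\le\sigma+\frac\eps2+o(1),
\]
uniformly in $v$. This proves the Claim.

\smallskip
Now apply Proposition~\ref{prop:adm}. If $x>\delta$, we can arrange that
$P<0$. If $x\le\delta$, we can take $P/r$ arbitrarily close to $q/t(x)$, while
$(j+1)/r\to q$. In both cases Lemma~\ref{lem:trace} completes the proof.
\end{proof}

\begin{remark}\label{rem:uniform}
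Theorem~\ref{thm:growth} holds for every sequence of degrees, and $t(x)$ is
continuous. By compactness, part (ii) therefore holds with $t(j/n)$ in place
of $t(x)$, uniformly for $j/n$ in a compact subset of $(0,\delta]$.
\end{remark}

\section{The Hilbert function for squares of linear forms}\label{sec:hilbert}

Theorem~\ref{thm:main}(i) is Theorem~\ref{thm:growth}(i). For part (ii), we
show that the upper bound forces a matching lower bound. The argument applies
to slightly more general ideals.

\begin{theorem}\label{thm:hilbert}
Suppose that $n\to\infty$ and $r/n\to\alpha>1$. Let $A'$ be a quotient of $R$
by $r$ quadrics such that $h_{A'}\le h_A$. If $j/n\to x$ with $0<x<\delta$,
then $\frac1n\log h_{A'}(j)\to S(x)$.
\end{theorem}

\begin{proof}
We first claim that, uniformly in $i$,
\begin{equation}\label{eq:upper}
\log h_A(i)\le n\,S(\min\{i/n,\delta\})+o(n).
\end{equation}
Fix $0<\eps<\delta$. For $i\le\eps n+1$ we have
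$\log h_A(i)\le\log\dim_k[R]_i\le c(\eps)n+o(n)$, where $c(\eps)\to0$ as
$\eps\to0$. Between the degrees $\eps n$ and $\delta n$ we multiply the
inequalities of Remark~\ref{rem:uniform}, and use that $S'=-\log t$. Beyond
degree $\delta n$ the algebra $A$ has only $o(n)$ non-zero components, and by
\eqref{eq:macaulay} each step there increases $\log h_A$ by a bounded amount.
Letting $\eps\to0$ gives \eqref{eq:upper}.

For the lower bound, fix $x'$ with $x<x'<\delta$, and put $t=t(x')$. Dividing
a graded algebra by a quadric multiplies the value of its Hilbert series at
$t$ by at least $1-t^2$. Therefore
\[
\sum_ih_{A'}(i)\,t^i\ge\frac{(1-t^2)^r}{(1-t)^n}
=\exp\bigl(n(S(x')+x'\log t)+o(n)\bigr).
\]
The sum has $O(n)$ non-zero terms. So there is a degree $i=i(n)$ with
\begin{equation}\label{eq:lower}
\log h_{A'}(i)+i\log t\ge n\bigl(S(x')+x'\log t\bigr)-o(n).
\end{equation}
The function $u\mapsto S(\min\{u,\delta\})+u\log t$ is strictly increasing on
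$[0,x']$ and strictly decreasing on $[x',\infty)$. Comparing \eqref{eq:upper}
with \eqref{eq:lower}, we conclude that $i/n\to x'$. Hence
$\log h_{A'}(i)\ge nS(x')-o(n)$. Descending from degree $i$ to degree $j$ by
means of \eqref{eq:macaulay}, we obtain
\[
\liminf_{n\to\infty}\frac1n\log h_{A'}(j)\ge S(x')-(x'-x)\log(1+1/x).
\]
Now let $x'$ decrease to $x$.
\end{proof}

Taking $A'=A$ proves Theorem~\ref{thm:main}(ii). By semicontinuity, we may
also take $A'$ to be the quotient of $R$ by $r$ general quadrics. For the
socle degree, meaning the last degree in which the algebra is non-zero, no
assumption on $r/n$ is needed.

\begin{corollary}\label{cor:socle}
For every $\eps>0$ there is an integer $n_0$ such that, whenever
$r>n\ge n_0$, each of the following numbers differs from
$\frac12(\sqrt r-\sqrt{r-n})^2$ by at most $\eps n$:
\begin{itemize}
\item[(i)] the socle degree of the quotient of $R$ by the squares of $r$
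general linear forms;
\item[(ii)] the largest $j\ge1$ for which some hypersurface of degree $j$ in
$\PP^{n-1}$ has multiplicity at least $j-1$ at $r$ general points;
\item[(iii)] the socle degree of the quotient of $R$ by $r$ general quadrics.
\end{itemize}
\end{corollary}

\begin{proof}
By \eqref{eq:EI}, it is enough to treat (i) and (iii). Passing to a
subsequence, we may assume that $r/n\to\alpha\in[1,\infty]$. If
$1<\alpha<\infty$, the claim follows from Theorems~\ref{thm:growth}(i)
and~\ref{thm:hilbert}. Both socle degrees are non-increasing in $r$, and for
$r=n+1$ they equal $\lceil n/2\rceil$ by \cite{St,Wa}. Since $\delta\to\frac12$
as $\alpha\to1$ and $\delta\to0$ as $\alpha\to\infty$, the two extreme cases
follow by monotonicity.
\end{proof}

For example, the squares of $2n$ general linear forms give socle degree
$(\frac32-\sqrt2)n+o(n)$.

\begin{remark}\label{rem:notexact}
One cannot replace these asymptotics by equality with \eqref{eq:froberg}. The
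formula of \cite{SX} shows that $n+2$ squares have a non-Koszul syzygy of
degree $\lceil(n+4)/3\rceil$. As observed in \cite{BL2}, the presence of such
a syzygy continues to affect the Hilbert series when further generators are
added. If $1<\alpha<\frac{25}{24}$, then $\delta>\frac13$. For large $n$ the
syzygy then occurs before \eqref{eq:froberg} is truncated, and so the Hilbert
series of $A$ differs from \eqref{eq:froberg}.
\end{remark}

\section{Multiplication by a general linear form}\label{sec:wlp}

It remains to prove Theorem~\ref{thm:main}(iii). This is where we use that
Theorem~\ref{thm:growth} applies to all quotients of $A$. We also need the
following differentiation argument, which is of the kind familiar from the
Grauert--M\"ulich theorem. Let $\fm=\langle x_1,\dots,x_n\rangle$.

\begin{lemma}\label{lem:GM}
Let $\ell$ be a general linear form, and let $f\in A$ be homogeneous. If
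$\ell^\mu f=0$, then $\fm^\mu f\subset\ell A$.
\end{lemma}

\begin{proof}
We use induction on $\mu$, the case $\mu=0$ being trivial. Since $\ell$ is
general, the rank of multiplication by a $\mu$-th power is constant near
$\ell$, in each degree. So, for any linear form $L$, there is a holomorphic
family $f_z$ of elements of the same degree as $f$, with $f_0=f$ and
$(\ell+zL)^\mu f_z=0$. Differentiating at $z=0$ gives
$\ell^{\mu-1}(\mu Lf+\ell f_0')=0$. By induction,
$\fm^{\mu-1}Lf\subset\ell A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
By part (i), it is enough to consider the degrees $j$ for which $j/n$ lies in
a fixed compact subinterval of $(0,\delta)$.

The algebra $\bar A=A/\ell A$ is defined by $r$ squares of general linear
forms in $n-1$ variables. Hence Theorems~\ref{thm:growth}
and~\ref{thm:hilbert} apply to it, with the same $\alpha$. Let $h$ be the
Hilbert function of $A$ or of $\bar A$, and put
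\[
e_j=\log h(j)-\log h(j+1)-\log t(j/n).
\]
On our range of degrees, $e_j\ge-o(1)$ uniformly, by
Remark~\ref{rem:uniform}. Moreover, $\sum_je_j=o(n)$ by
Theorem~\ref{thm:hilbert}. Thus $\sum_j|e_j|=o(n)$. Fix an integer
$\lambda\ge1$. It follows that, for all but $o(n)$ degrees $j$ in our range,
both Hilbert functions satisfy
\begin{equation}\label{eq:ratio}
\frac{h(i)}{h(i+1)}=t+o(1)\quad\text{for }j-\lambda\le i\le j,
\qquad\text{where }t=t(j/n)\le2\delta<1 .
\end{equation}

Let $j$ be such a degree. Decompose the graded $\CC[\ell]$-module $A$ into
strings $f,\ell f,\dots,\ell^{\mu-1}f$ with $\ell^\mu f=0$. The dimension of
the kernel of $\times\ell$ on $[A]_j$ is the number of strings that end in
degree $j$. We count them according to their length $\mu$.

The strings with $\mu>\lambda$ pass through degree $j-\lambda$. By
\eqref{eq:ratio}, their number is at most
\[
h_A(j-\lambda)\le\bigl((2\delta)^\lambda+o(1)\bigr)h_A(j).
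\]

Now fix $\mu\le\lambda$ and put $i=j+1-\mu$. The generators of the strings of
length $\mu$ that end in degree $j$ are linearly independent in $[\bar A]_i$.
By Lemma~\ref{lem:GM}, they lie in $Q=[0:_{\bar A}\fm^\mu]_i$. The quotient
$\bar A/\langle Q\rangle$ has dimension $h_{\bar A}(i)-\dim Q$ in degree $i$,
and dimension $h_{\bar A}(j+1)$ in degree $j+1$. Applying
Theorem~\ref{thm:growth}(ii) to this quotient $\mu$ times, and then using
\eqref{eq:ratio}, we get
\[
h_{\bar A}(i)-\dim Q\ge(t^\mu-o(1))\,h_{\bar A}(j+1)=(1-o(1))\,h_{\bar A}(i).
\]
Since $h_{\bar A}(i)\le h_A(i)\le h_A(j)$, this shows that
$\dim Q=o(h_A(j))$.

Altogether, the kernel has dimension at most
$((2\delta)^\lambda+o(1))h_A(j)$. We conclude by choosing $\lambda$ with
$(2\delta)^\lambda<\eps$.
\end{proof}

Our argument uses that the generators are squares in an essential way. The
degree of a squarefree monomial determines the proportion of variables that
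occur with each exponent, and this is why the single number $q$ controls the
commutators in Lemma~\ref{lem:recursion}. For higher powers these proportions
can vary within one degree, and we have not been able to control them. We
close with the statement that \eqref{eq:froberg} suggests in that case.

\begin{conjecture}
Fix $d\ge3$ and $\alpha>1$. If $n\to\infty$ and $r/n\to\alpha$, then the
quotient of $R$ by the $d$-th powers of $r$ general linear forms has socle
degree
\[
n\cdot\max_{0<t<1}\Bigl(\frac t{1-t}-\frac{\alpha d\,t^d}{1-t^d}\Bigr)+o(n).
\]
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{AAT} R.~Abou-Chacra, P.~W.~Anderson and D.~J.~Thouless, \emph{A
selfconsistent theory of localization}, J. Phys. C \textbf{6} (1973),
1734--1752.

\bibitem{An} D.~Anick, \emph{Thin algebras of embedding dimension three},
J. Algebra \textbf{100} (1986), 235--259.

\bibitem{BFSY} M.~Bardet, J.-C.~Faug\`ere, B.~Salvy and B.-Y.~Yang,
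\emph{Asymptotic behaviour of the degree of regularity of semi-regular
polynomial systems}, Proceedings of MEGA 2005.

\bibitem{BDL} M.~Boij, E.~Dannetun and S.~Lundqvist, \emph{Independence of
generic forms and the Fr\"oberg conjecture}, arXiv:2605.03872.

\bibitem{BL1} M.~Boij and S.~Lundqvist, \emph{A classification of the weak
Lefschetz property for almost complete intersections generated by uniform
powers of general linear forms}, Algebra Number Theory \textbf{17} (2023),
111--126.

\bibitem{BL2} M.~Boij and S.~Lundqvist, \emph{On the Hilbert series of ideals
generated by general linear forms}, arXiv:2608.22823.

\bibitem{BSV} M.~D.~Booth, P.~Singh and A.~Vraciu, \emph{On the weak Lefschetz
property for ideals generated by powers of general linear forms},
arXiv:2410.22542.

\bibitem{EI} J.~Emsalem and A.~Iarrobino, \emph{Inverse system of a symbolic
power I}, J. Algebra \textbf{174} (1995), 1080--1090.

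\bibitem{Fr} R.~Fr\"oberg, \emph{An inequality for Hilbert series of graded
algebras}, Math. Scand. \textbf{56} (1985), 117--144.

\bibitem{Ga} R.~G.~Gallager, \emph{Low-Density Parity-Check Codes}, MIT Press,
1963.

\bibitem{HSS} B.~Harbourne, H.~Schenck and A.~Seceleanu, \emph{Inverse
systems, Gelfand--Tsetlin patterns and the weak Lefschetz property}, J. London
Math. Soc. \textbf{84} (2011), 712--730.

\bibitem{HL} M.~Hochster and D.~Laksov, \emph{The linear syzygies of generic
forms}, Comm. Algebra \textbf{15} (1987), 227--239.

\bibitem{Ho} W.~Hoeffding, \emph{Probability inequalities for sums of bounded
random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{HK} J.-T.~Hsieh and P.~K.~Kothari, \emph{Algorithmic thresholds for
refuting random polynomial systems}, arXiv:2110.08677.

\bibitem{Ia} A.~Iarrobino, \emph{Inverse system of a symbolic power III: thin
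algebras and fat points}, Compositio Math. \textbf{108} (1997), 319--356.

\bibitem{MP} M.~M\'ezard and G.~Parisi, \emph{The Bethe lattice spin glass
revisited}, Eur. Phys. J. B \textbf{20} (2001), 217--233.

\bibitem{MMN} J.~Migliore, R.~M.~Mir\'o-Roig and U.~Nagel, \emph{On the weak
Lefschetz property for powers of linear forms}, Algebra Number Theory
\textbf{6} (2012), 487--526.

\bibitem{MR} R.~M.~Mir\'o-Roig, \emph{Harbourne, Schenck and Seceleanu's
conjecture}, J. Algebra \textbf{462} (2016), 54--66.

\bibitem{NT} U.~Nagel and B.~Trok, \emph{Interpolation and the weak Lefschetz
property}, Trans. Amer. Math. Soc. \textbf{372} (2019), 8849--8870.

\bibitem{Ne} G.~Nenashev, \emph{A note on Fr\"oberg's conjecture for forms of
equal degrees}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 272--276.

\bibitem{St} R.~Stanley, \emph{Weyl groups, the hard Lefschetz theorem, and
the Sperner property}, SIAM J. Algebraic Discrete Methods \textbf{1} (1980),
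168--184.

\bibitem{SX} B.~Sturmfels and Z.~Xu, \emph{Sagbi bases of Cox--Nagata rings},
J. Eur. Math. Soc. \textbf{12} (2010), 429--459.

\bibitem{Wa} J.~Watanabe, \emph{The Dilworth number of Artinian rings and
finite posets with rank function}, Adv. Stud. Pure Math. \textbf{11} (1987),
303--312.

\end{thebibliography}

\end{document}
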